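# Cramér's theorem and saddlepoint approximations for combinatorial sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Cramér–Petrov theorem for combinatorial sums $\sum_i X_{i\pi(i)}$ in the range $0\le x\le c\sqrt n$, with the optimal error $O((1+x)/\sqrt n)$. The only moment assumption is that an exponential moment is bounded on average over the array. The known ranges for general arrays were $n^{1/6}$ for unbounded entries and $n^{1/4}$ for bounded entries. We also prove Bahadur–Rao and Lugannani–Rice formulas, in both the nonlattice and the lattice case. They give the null distributions of Spearman's coefficient and of Pitman's correlation test with relative error $O(1/n)$, large deviations included. The proofs combine exponential tilting with a complex Sinkhorn scaling and estimates for permanents.

*MSC2020:* Primary 60F10; secondary 60F05, 62E17, 15A15.

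*Keywords:* combinatorial central limit theorem, Cramér-type moderate deviation, saddlepoint approximation, permanent, matrix scaling.

## 1. Introduction

A normal approximation says little about a small tail probability unless its relative error is controlled. For independent summands this control comes from the theorem of Cramér (1938), in the form given by Petrov (1975). If $X_1,\dots,X_n$ are i.i.d. with mean zero, variance one and $\mathbb Ee^{\theta|X_1|}<\infty$ for some $\theta>0$, then
$$
\frac{\mathbb P(X_1+\dots+X_n>x\sqrt n)}{1-\Phi(x)}=\exp\Bigl\{\frac{x^3}{\sqrt n}\lambda\Bigl(\frac x{\sqrt n}\Bigr)\Bigr\}\Bigl(1+O\Bigl(\frac{1+x}{\sqrt n}\Bigr)\Bigr),\qquad 0\le x\le c\sqrt n. \tag{1.1}
$$
Here $\Phi$ is the standard normal distribution function and $\lambda$ is the Cramér series. Without the exponential factor, the range shrinks to $n^{1/6}$. Bahadur and Ranga Rao (1960) found the exact asymptotics when $x$ is of order $\sqrt n$. The saddlepoint formula of Lugannani and Rice (1980) covers all these scales with relative error $O(1/n)$.

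This paper establishes all three results for the combinatorial sum
$$S=\sum_{i=1}^nX_{i\pi(i)},$$
where $(X_{ij})$ is an $n\times n$ array of independent random variables and $\pi$ is an independent uniform permutation. Linear rank statistics and many permutation test statistics have this form. Asymptotic normality goes back to Hoeffding (1951), and Berry–Esseen bounds were proved by Bolthausen (1984) and Chen and Fang (2015).

Much less is known about relative errors. The range $o(n^{1/6})$ was reached for rank statistics by Kallenberg (1982) and Seoh, Ralescu and Puri (1985), and for bounded arrays by Chen, Fang and Shao (2013). Frolov (2022) worked under Bernstein-type conditions. Liu and Zhang (2023), whose paper is our starting point, obtained the error $(1+x^3)/\sqrt n$ for $x\le cn^{1/6}$ when every entry has a bounded exponential moment; see also Fang and Koike (2023). Recently, Liu, Liu and Lu (2026) added the first term of the Cramér series for bounded entries. Their error is $(1+x^2)/\sqrt n$, for $x\le cn^{1/4}$.

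For $x$ of order $\sqrt n$, logarithmic asymptotics are available (Woodworth, 1970; Mukherjee, 2016). Saddlepoint approximations have been proved for two-sample and $k$-sample tests, which reduce to independent variables conditioned on a fixed number of linear constraints (Robinson, 1982; Kolassa and Robinson, 2011). For a general array the number of constraints grows with $n$. Abd-Elfattah (2009) proposed a saddlepoint method for tests of independence, but we know of no relative error bound in that setting.

Our approach uses the fact that the Laplace transform of $S$ is a permanent. We rescale the matrix $(\mathbb Ee^{zX_{ij}})$ so that its row and column sums are constant. The scaling factors then play the role of the cumulant generating function, and the remaining permanent is approximated by a determinant. This determinant was found by McCullagh (2014). For partition functions of Gibbs permutations it appears in a conjecture of Pal (2024), proved under various hypotheses by Tripathi (2026), Ottolini and Starr (2026), and Duan, Lyu and Powell (2026). Tail probabilities require three further ingredients: control of the scaling under an averaged moment condition, its continuation to complex $z$, and a bound for the tilted characteristic function at high frequencies.

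Section 2 contains the moderate deviation theorems and Section 3 the saddlepoint approximations. They follow from a general theorem on the Laplace transform, which is stated in Section 4 and proved in Section 5. Sections 6 and 7 deduce the results of Sections 3 and 2, respectively. Two lemmas on permanents are proved in the appendices.

## 2. Moderate deviations for combinatorial sums

Let $n\ge2$, $[n]=\{1,\dots,n\}$ and $a_{ij}=\mathbb EX_{ij}$. The entries may be deterministic. We assume that
$$\sum_{i}a_{ij}=0\ \text{ for all } j,\qquad \sum_ja_{ij}=0\ \text{ for all } i, \tag{2.1}$$
$$\frac1{n^2}\sum_{i,j}\mathbb EX_{ij}^2=1. \tag{2.2}$$
These conditions amount to centering and scaling $S$. They give $\mathbb ES=0$ and $\operatorname{Var}S=n+O(1)$. Throughout, $(I,J)$ is uniform on $[n]^2$ and independent of the array, and $X=X_{IJ}$.

Let $m_{ij}(t)=\mathbb Ee^{tX_{ij}}$, and suppose that these numbers are finite. By Sinkhorn (1964) there are real $\alpha_i(t),\beta_j(t)$ such that the matrix
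$$p_{ij}(t)=m_{ij}(t)e^{-\alpha_i(t)-\beta_j(t)} \tag{2.3}$$
has all row and column sums equal to $n$. The sums $\alpha_i+\beta_j$ are unique. Define
$$\Lambda(t)=\frac1n\sum_{i=1}^n\{\alpha_i(t)+\beta_i(t)\}. \tag{2.4}$$
Theorem 4.1 shows that $\Lambda$ is smooth and strictly convex near zero, with $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=1$. Define its Legendre transform $\Lambda^*$ and the function $\lambda_n$ by
$$\Lambda^*(\Lambda'(t))=t\Lambda'(t)-\Lambda(t),\qquad \Lambda^*(s)=\frac{s^2}2-s^3\lambda_n(s).$$

**Theorem 2.1.** *Assume (2.1), (2.2), and that for some $\theta>0$ and $b\ge1$,*
$$\frac1{n^2}\sum_{i,j}\mathbb Ee^{\theta|X_{ij}|}\le b. \tag{2.5}$$
*There are $c,C>0$, depending only on $\theta$ and $b$, such that for $n\ge C$ and $0\le x\le c\sqrt n$,*
$$\biggl|\frac{\mathbb P(S>x\sqrt n)}{1-\Phi(x)}\exp\Bigl\{-\frac{x^3}{\sqrt n}\lambda_n\Bigl(\frac x{\sqrt n}\Bigr)\Bigr\}-1\biggr|\le C\,\frac{1+x}{\sqrt n}. \tag{2.6}$$
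*Moreover, $|\lambda_n^{(k)}|\le C(k,\theta,b)$ on $[0,c]$ for every $k\ge0$. We have $\lambda_n(0)=\Gamma_3/6$ and $\lambda_n'(0)=(\Gamma_4-3\Gamma_3^2)/24$, where*
$$\Gamma_3=\mathbb EX^3,\qquad \Gamma_4=\mathbb EX^4-3-3\operatorname{Var}\mathbb E(X^2\mid I)-3\operatorname{Var}\mathbb E(X^2\mid J).$$

*Remark.* For i.i.d. entries, $\Lambda(t)=\log\mathbb Ee^{tX}$ and (2.6) is (1.1). The orders of the range and of the error are therefore optimal. Replacing $\lambda_n$ by a Taylor polynomial gives expansions of any fixed order.

*Remark.* Like Bolthausen's bound, (2.5) involves only an average over the array. For example, take $X_{ij}=z_iz_j$ with $z_i$ proportional to $\Phi^{-1}(i/(n+1))$, which gives the normal scores correlation. Since $|z_iz_j|\le(z_i^2+z_j^2)/2$, (2.5) holds with absolute constants, although the largest entry is of order $\log n$.

The next theorem has absolute constants. It is useful when the entries may be much larger than their root mean square.

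**Theorem 2.2.** *Assume (2.1) and, in place of (2.2), $\operatorname{Var}S=1$. Suppose that $\max_{i,j}\mathbb Ee^{|X_{ij}|/\delta}\le3$ for some $0<\delta\le1$, and put*
$$\delta_*=\frac\delta n\sum_{i,j}\mathbb E\bigl\{X_{ij}^2e^{|X_{ij}|/(4\delta)}\bigr\}.$$
*Then the cumulants of $S$ satisfy $|\operatorname{cum}_k(S)|\le k!(C\delta_*)^{k-2}$ for $k\ge3$, and*
$$\frac{\mathbb P(S>x)}{1-\Phi(x)}=e^{L(x)}\bigl(1+O(\delta_*(1+x))\bigr),\qquad |L(x)|\le C\delta_*x^3,\qquad 0\le x\le c/\delta_*. \tag{2.7}$$
*Here $L$ is the Cramér–Petrov series formed from these cumulants, and all constants are absolute.*

*Remark.* If $|X_{ij}|\le\delta$, then $\delta_*\le2\delta$. In general $\delta_*\le C\sqrt n\,\delta^2$ by the Cauchy–Schwarz inequality. Under the condition $\max\mathbb Ee^{\alpha_n|X_{ij}|}\le b$ of Liu and Zhang (2023, Theorem 3.1), the moment assumption holds with $\delta=(1+\log b)/\alpha_n$. For bounded entries, the zero-free disc used in the proof also follows from Barvinok (2016).

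## 3. Large deviations and saddlepoint approximations

We now state the moment condition so that it allows tilts of any fixed size. Fix $0<t_0<\tau$, put $\mu_{ij}=\mathbb Ee^{\tau|X_{ij}|}$, and assume that
$$\frac1{n^2}\sum_{i,j}\mu_{ij}^{30}\le b. \tag{3.1}$$
By Jensen's inequality, (2.5) implies (3.1) with $\tau=\theta/30$. We have not tried to lower the exponent 30.

In Sections 3–6, unless stated otherwise, $c$, $C$ and the constants implied by $O$ and $\asymp$ depend only on $\tau,t_0,b$. Let
$$M=\max_{i,j}\mu_{ij},\qquad \varepsilon=M^6/n.$$
Then $M\le Cn^{1/15}$ and $\varepsilon\le Cn^{-3/5}$. If the $\mu_{ij}$ are uniformly bounded, $\varepsilon$ is of order $1/n$.

Let $K(t)$ be the matrix with entries $(p_{ij}(t)-1)/n$, and define
$$D(t)=\det\bigl(\mathrm{Id}-K(t)^{\mathsf T}K(t)\bigr)^{-1/2}.$$
For $0<t\le t_0$ put
$$y=n\Lambda'(t),\qquad \sigma=\sqrt{n\Lambda''(t)},\qquad u=t\sigma,\qquad w=\sqrt{2n\{t\Lambda'(t)-\Lambda(t)\}}.$$
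With $\phi=\Phi'$, the approximation to $\mathbb P(S>y)$ is $F_t(u)$, where
$$F_t(v)=1-\Phi(w)+\phi(w)\Bigl(\frac{D(t)}v-\frac1w\Bigr).$$

Lattice effects are measured by the change in $S$ under a transposition. Let $(I,I')$ and $(J,J')$ be independent uniform pairs of distinct indices, independent of the array, and put
$$\Delta=X_{IJ}+X_{I'J'}-X_{IJ'}-X_{I'J},\qquad \omega(s)=\mathbb E(1-\cos s\Delta).$$
We use the condition
$$\omega(s)\ge\min(s^2,n^{-1/6})\qquad\text{for }0\le s\le T. \tag{3.2}$$

**Theorem 3.1.** *Assume (2.1), (2.2) and (3.1). Then (3.2) holds with $T=c$. For any $T>0$ satisfying (3.2), any $n\ge C$ and $0<t\le t_0$, we have $F_t(u)\asymp1-\Phi(w)$ and*
$$\mathbb P(S>y)=F_t(u)\Bigl(1+O\Bigl(\varepsilon+\frac{1+w}{T\sqrt n}\Bigr)\Bigr). \tag{3.3}$$
*In particular, the relative error is $O(\varepsilon)$ if (3.2) holds with $T=n$.*

**Theorem 3.2.** *Assume (2.1), (2.2) and (3.1). Suppose that $S$ takes values in $a+h\mathbb Z$, where $h\ge n^{-3}$, and that (3.2) holds with $T=\pi/h$. If $n\ge C$, $0<t\le t_0$ and $y\in a+h\mathbb Z$, then*
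$$\mathbb P(S=y)=\frac{hD(t)\phi(w)}\sigma\,(1+O(\varepsilon)),\qquad \mathbb P(S\ge y)=F_t(\tilde u)\,(1+O(\varepsilon)), \tag{3.4}$$
*where $\tilde u=\sigma(1-e^{-ht})/h$.*

*Remark.* For i.i.d. entries $D\equiv1$. Then $F_t(u)$ is the Lugannani–Rice formula and $F_t(\tilde u)$ is its lattice version (Daniels, 1987). In general, if $t$ stays away from zero, (3.3) gives the Bahadur–Rao asymptotics
$$\mathbb P(S>y)=\frac{D(t)\,e^{-n\Lambda^*(y/n)}}{t\sqrt{2\pi n\Lambda''(t)}}\bigl(1+O(\varepsilon+T^{-1})\bigr).$$

*Remark.* For uniformly bounded entries every $t_0$ is admissible, and the theorems cover the whole interior of the large deviation range. To make this precise, fix $A,\eta>0$ and take $t_0=(A+1)/\eta$. By Theorem 4.1, $\mathbb Ee^{t_0S}\le Ce^{n\Lambda(t_0)}\le Ce^{nt_0\Lambda'(t_0)}$. Markov's inequality then shows that, for large $n$ and any $y>0$,
$$\mathbb P(S\ge y+\eta n)\ge e^{-An}\quad\Longrightarrow\quad y=n\Lambda'(t)\ \text{ for some }0<t\le t_0. \tag{3.5}$$

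**Corollary 3.3.**

*(i) Let $X_{ij}=h(i-\frac{n+1}2)(j-\frac{n+1}2)$ with $h=12/(n^2-1)$, so that $S/n$ is Spearman's coefficient. For each $\eta>0$, both formulas in (3.4) hold with relative error $O_\eta(1/n)$, uniformly over $y\in n+h\mathbb Z$ with $0<y\le(1-\eta)n$.*

*(ii) Let $(U_i,V_i)$ be i.i.d. bounded pairs whose marginal laws have densities. Let $X_{ij}=(U_i-\bar U)(V_j-\bar V)/(s_Us_V)$, where $s_U,s_V$ are the empirical standard deviations. Given the data, $S/n$ has the permutation distribution of the correlation coefficient. For every $t_0$, almost surely, (3.3) holds for this distribution with relative error $O(1/n)$, uniformly over $0<t\le t_0$.*

## 4. A general theorem via matrix scaling

Put $\ell=1+\log M$. The preceding results are all deduced from the following description of the Laplace transform.

**Theorem 4.1.** *Assume (2.1) and (3.1). For $n\ge C$ and real $|t|\le t_0$, the following hold.*

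*(i) The functions $\Lambda$ and $\log D$ extend analytically to the disc $|z-t|\le r:=c\ell^{-3}$. On this disc they are bounded by $C$, and*
$$\mathbb Ee^{zS}=e^{n\Lambda(z)}D(z)\,(1+O(\varepsilon)). \tag{4.1}$$

*(ii) For every real $s$,*
$$\bigl|\mathbb Ee^{(t+\mathrm is)S}\bigr|\le\mathbb Ee^{tS}\,\exp\bigl\{-c\sqrt n\,\omega(s)^2+CM\log n\bigr\}. \tag{4.2}$$

*(iii) We have $\Lambda(0)=\Lambda'(0)=0$, $\ 1\le D(t)\le1+C|t|$, and $|\Lambda^{(k)}(t)|\le C_k$ for every $k$. If (2.2) also holds, then $\Lambda''(0)=1$ and $\Lambda''(t)\ge c$.*

*Remark.* The disc in (i) may shrink as $n$ grows, but the bounds in (iii) are free of $M$. This is why (2.6) has no logarithmic loss.

## 5. Proof of Theorem 4.1

We first state four lemmas. The two on permanents are proved in the appendices, and the two on the scaling in Section 5.3.

### 5.1. Preliminary lemmas

Write $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$ for the operator and Hilbert–Schmidt norms. The first lemma is a nonasymptotic form of McCullagh's approximation, for complex matrices whose entries may grow with $n$.

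**Lemma 5.1.** *Let $0<\gamma<1$ and $L,R\ge1$. Let $K$ be a complex $n\times n$ matrix with zero row and column sums such that $\|K\|\le\gamma$, $\|K\|_{\rm HS}\le L$ and $\max|K_{ij}|\le R/n$. There are $c,C>0$, depending only on $\gamma$ and $L$, such that if $R^{12}\le cn$, then*
$$\biggl|\frac{\operatorname{per}\bigl((1+nK_{ij})_{i,j}\bigr)}{n!}-\exp\sum_{k\ge1}\frac{\operatorname{tr}\{(K^{\mathsf T}K)^k\}}{2k}\biggr|\le\frac{CR^6}n.$$

Since $|\operatorname{tr}\{(K^{\mathsf T}K)^k\}|\le L^2\gamma^{2k-2}$, the series is bounded. Its exponential is $\det(\mathrm{Id}-K^{\mathsf T}K)^{-1/2}$.

**Lemma 5.2.** *Let $n\ge5$, and let $P$ be a doubly stochastic $n\times n$ matrix with entries in $(0,R/n]$. If $P'$ is obtained by deleting $m\le2\sqrt n$ rows and $m$ columns, then $\operatorname{per}P'\le\exp(-n+CR\log n)$, where $C$ is absolute.*

For $|t|\le t_0$, normalize the scaling by $\mathbb E\alpha_I=\mathbb E\beta_J=\Lambda/2$, and put
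$$H_{ij}=\alpha_i+\beta_j,\qquad \rho_{ij}=e^{tX_{ij}-H_{ij}},\qquad H=H_{IJ},\qquad\rho=\rho_{IJ}.$$
Then
$$\mathbb E(\rho\mid I)=\mathbb E(\rho\mid J)=1. \tag{5.1}$$
Let $d\mathbb P_t=\rho\,d\mathbb P$, with expectation $\mathbb E_t$. Under $\mathbb P_t$ the pair $(I,J)$ has probabilities $p_{ij}/n^2$, and both of its marginals are uniform.

**Lemma 5.3.** *Under (2.1) and (3.1),*
$$0\le\Lambda\le\log\mathbb Ee^{tX}\le\log b,\qquad \rho\le be^{tX},\qquad p_{ij}\le b\mu_{ij}, \tag{5.2}$$
$$\mathbb Ee^{30\alpha_I}+\mathbb Ee^{30\beta_J}+\mathbb E\rho^{-1}\le C. \tag{5.3}$$
*Moreover, $\|K(t)\|_{\rm HS}\le C$ and $\|K(t)\|\le\gamma$, where $\gamma\in(0,1)$ depends only on $b$.*

Call a function of the form $f_I+g_J$ *additive*. Below, functions may be complex, and $L^q$ norms of vectors refer to the uniform probability on $[n]$.

**Lemma 5.4.** *Assume (2.1) and (3.1). For $F\in L^1(\mathbb P_t)$ there is a unique additive function $\Pi F$ such that*
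$$\mathbb E_t(F-\Pi F\mid I)=\mathbb E_t(F-\Pi F\mid J)=0.$$
*Write $\Pi F=\mathbb E_tF+f_I+g_J$ with $f,g$ of mean zero. Then*
$$\|f\|_q+\|g\|_q\le C_q\|F\|_{L^q(\mathbb P_t)}\quad(2\le q<\infty),\qquad \|\Pi F\|_\infty\le C\ell\|F\|_\infty.$$

### 5.2. Proof of Theorem 4.1

*Proof of (i).* Write $z=t+\zeta$ and $\tau_1=\tau-t_0$. Since $m_{ij}(t)\ge1/m_{ij}(-t)\ge1/M$, we have $\mathbb E_t(e^{\tau_1|X|}\mid I,J)\le M^2$. Jensen's inequality gives $\mathbb E_t(e^{\tau_1|X|/\ell}\mid I,J)\le e^2$. By convexity,
$$\Bigl|\frac{m_{ij}(t+\zeta)}{m_{ij}(t)}-1\Bigr|\le\frac{e^2\ell|\zeta|}{\tau_1}\qquad\text{for }|\zeta|\le\tau_1/\ell.$$
Thus $V_{ij}(\zeta)=\log\{m_{ij}(t+\zeta)/m_{ij}(t)\}$ is analytic for $|\zeta|\le c/\ell$, and $\|V\|_\infty\le C\ell|\zeta|$.

Let $C_1\ge1$ be a constant such that $\Pi$ has norm at most $C_1\ell$ on $L^\infty$. Let $c_1\le1/(16C_1)$ be a positive constant, to be fixed below. Choose $r=c\ell^{-3}\le1$ so that $\|V\|_\infty\le c_1/(2C_1\ell^2)$ for $|\zeta|\le2r$. On the set of additive $U$ with $\|U\|_\infty\le c_1/\ell$, consider the map
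$$U\mapsto U+\Pi(e^{V-U}-1)=\Pi V+\Pi\bigl\{e^{V-U}-1-(V-U)\bigr\}.$$
Here $\|V-U\|_\infty\le2c_1/\ell$. The image therefore has norm at most $c_1/(2\ell)+4C_1c_1^2/\ell\le c_1/\ell$, and the Lipschitz constant is at most $4C_1c_1\le1/4$. The iterates starting from zero converge uniformly to a fixed point $U(\zeta)$. It is analytic in $\zeta$ and real for real $\zeta$.

The fixed point satisfies $\Pi(e^{V-U}-1)=0$. This says that
$$p_{ij}(z):=p_{ij}(t)e^{V_{ij}-U_{ij}}=m_{ij}(z)e^{-H_{ij}(z)},\qquad H_{ij}(z):=H_{ij}(t)+U_{ij}(\zeta),$$
has all row and column sums equal to $n$. For real $z$ it agrees with (2.3), by uniqueness. Hence $\Lambda(z)=\mathbb EH_{IJ}(z)$ is an analytic extension of $\Lambda$, bounded by $1+\log b$.

We also have $|p_{ij}(z)-p_{ij}(t)|\le4c_1p_{ij}(t)$, so (5.2) gives $\|K(z)-K(t)\|_{\rm HS}\le Cc_1$. Fix $c_1$ so that this is at most $(1-\gamma)/2$. Lemma 5.1 then applies to $K(z)$ with $R=3bM$, because $R^{12}\le Cn^{4/5}$. The series in that lemma gives the required extension of $\log D$. Finally, $\sum_iH_{i\pi(i)}(z)=n\Lambda(z)$ for every permutation, so
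$$\mathbb Ee^{zS}=\frac{\operatorname{per}(m_{ij}(z))}{n!}=e^{n\Lambda(z)}\frac{\operatorname{per}(p_{ij}(z))}{n!}.$$
This proves (4.1).

*Proof of (ii).* We expand the permanent along pairs of rows. For uniform permutations, bounds of this kind appear in Roos (2022). Here we use only about $\sqrt n$ pairs, so that Lemma 5.2 controls the remaining rows.

Let $P_{ij}=p_{ij}(t)/n$ and $B_{ij}=n^{-1}\mathbb E(\rho_{ij}e^{\mathrm isX_{ij}})$. Then $|B_{ij}|\le P_{ij}\le bM/n$, and
$$\frac{\mathbb Ee^{(t+\mathrm is)S}}{\mathbb Ee^{tS}}=\frac{\operatorname{per}B}{\operatorname{per}P}.$$
By (i), $\operatorname{per}P\ge c\,n!/n^n\ge ce^{-n}$. Let $\mathcal M$ consist of $\lfloor\sqrt n\rfloor$ disjoint pairs of rows. Expand $\operatorname{per}B$ along these pairs and bound each complementary minor by Lemma 5.2. Then drop the requirement that the pairs of columns be disjoint. This gives
$$\frac{|\operatorname{per}B|}{\operatorname{per}P}\le e^{CM\log n}\prod_{\{i,i'\}\in\mathcal M}\ \sum_{j<j'}|B_{ij}B_{i'j'}+B_{ij'}B_{i'j}|. \tag{5.4}$$

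For fixed $i\ne i'$ and $j\ne j'$, let $\Delta$ be as in Section 3 with these indices, and put
$$A=p_{ij}p_{i'j'},\qquad A'=p_{ij'}p_{i'j},\qquad G=\frac{\rho_{ij}\rho_{i'j'}\rho_{ij'}\rho_{i'j}}{A+A'}.$$
The four entries are independent. Hence $(A+A')\mathbb EG=AA'$, and
$$\begin{aligned}n^4|B_{ij}B_{i'j'}+B_{ij'}B_{i'j}|^2&\le A^2+A'^2+2(A+A')\mathbb E(G\cos s\Delta)\\&=(A+A')^2-2(A+A')\mathbb E\{G(1-\cos s\Delta)\}.\end{aligned}$$
The square root of the last expression is at most $A+A'-\mathbb E\{G(1-\cos s\Delta)\}$. Since $\sum_{j<j'}(A+A')\le n^2$, the factor indexed by $\{i,i'\}$ in (5.4) is at most $1-\delta_{ii'}$, where
$$\delta_{ii'}=n^{-2}\sum_{j<j'}\mathbb E\{G(1-\cos s\Delta)\}.$$

Now let the four indices be random, as in the definition of $\omega$. Given the indices, (5.2) bounds the expectation of $G^{-1}$ by $b^2$ times a sum of two products. Each product has six factors of type $\mu_{ij}$ and eight of type $e^{\alpha_i}$ or $e^{\beta_j}$. Hölder's inequality, (3.1) and (5.3) give $\mathbb EG^{-1}\le C$. By the Cauchy–Schwarz inequality,
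$$\omega(s)^2\le2\,\mathbb EG^{-1}\cdot\mathbb E\{G(1-\cos s\Delta)\}.$$
The average of $\delta_{ii'}$ over all pairs is therefore at least $c\,\omega(s)^2$. Averaging over $\mathcal M$ shows that some choice has $\sum_{\mathcal M}\delta_{ii'}\ge c\sqrt n\,\omega(s)^2$. For this choice, (5.4) yields (4.2).

*Proof of (iii).* By the proof of (i), $H$ is smooth in $t$. Differentiating (5.1) gives $\Pi(\rho^{(k)}/\rho)=0$ for all $k\ge1$. For $k=1$ this reads $H'=\Pi X$, so that
$$(\log\rho)'=\widetilde X:=X-\Pi X.$$
For $k\ge2$ we have $\rho^{(k)}/\rho=-H^{(k)}+Q_k$, where $Q_k$ is a universal polynomial in $\widetilde X,H'',\dots,H^{(k-1)}$ and $Q_2=\widetilde X^2$. Hence $H^{(k)}=\Pi Q_k$.

By (5.2) and $t_0<\tau$, we have $\mathbb E_t|X|^q\le C_q$ for every $q\ge2$. Lemma 5.4 and induction on $k$ give $\mathbb E_t|H^{(k)}|^q\le C_{k,q}$. Additive functions have the same mean under $\mathbb P$ and $\mathbb P_t$, so $\Lambda^{(k)}=\mathbb E_tH^{(k)}$ is bounded by $C_k$.

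Since $\widetilde X'=-\Pi(\widetilde X^2)$ is orthogonal to $\widetilde X$ under $\mathbb P_t$, we also obtain
$$\Lambda'=\mathbb E_tX,\quad \Lambda''=\mathbb E_t\widetilde X^2,\quad \Lambda'''=\mathbb E_t\widetilde X^3,\quad \Lambda^{(4)}=\mathbb E_t\widetilde X^4-3\,\mathbb E_t\{\Pi(\widetilde X^2)^2\}. \tag{5.5}$$
At $t=0$ we have $\rho=1$, $\ \Pi F=\mathbb E(F\mid I)+\mathbb E(F\mid J)-\mathbb EF$ and $\widetilde X=X$. This gives the stated values at zero.

Next, $\|K\|_{\rm HS}^2=\mathbb Ep_{IJ}^2-1$ vanishes at $t=0$. Its derivative is $2\mathbb E_t(p_{IJ}\widetilde X)$, whose modulus is at most $2(\mathbb Ep_{IJ}^3\cdot\Lambda'')^{1/2}\le C$. As $\|K\|\le\gamma$, it follows that $0\le\log D(t)\le C\|K\|_{\rm HS}^2\le C|t|$.

Finally, assume (2.2). By (2.1), $X$ is orthogonal under $\mathbb P$ to additive functions, so $\mathbb E\widetilde X^2\ge1$. Lemma 5.4 gives $\mathbb E\widetilde X^4\le C$, and then Hölder's inequality gives $\mathbb E|\widetilde X|\ge c$. Since $(\mathbb E|\widetilde X|)^2\le\mathbb E_t\widetilde X^2\cdot\mathbb E\rho^{-1}$, (5.3) implies $\Lambda''(t)\ge c$. ∎

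### 5.3. Proofs of Lemmas 5.3 and 5.4

*Proof of Lemma 5.3.* By (5.1), (2.1) and Jensen's inequality,
$$1=\mathbb E(\rho\mid I=i)\ge e^{-\alpha_i-\Lambda/2}.$$
Thus $\alpha_i\ge-\Lambda/2$, and likewise $\beta_j\ge-\Lambda/2$. Averaging gives $\Lambda\ge0$. Also $b\ge\mathbb Ee^{tX}=\mathbb E_te^H\ge e^\Lambda$. Hence $H\ge-\log b$, and (5.2) follows.

Since $e^{\alpha_i}=n^{-1}\sum_jm_{ij}e^{-\beta_j}\le b^{1/2}n^{-1}\sum_j\mu_{ij}$, we have $\mathbb Ee^{30\alpha_I}\le C$. The same holds for $\beta_J$. Hölder's inequality then gives $\mathbb E\rho^{-1}\le\mathbb E(\mu_{IJ}e^{\alpha_I}e^{\beta_J})\le C$. Also $\|K\|_{\rm HS}^2\le\mathbb Ep_{IJ}^2\le C$.

Suppose that $s=\|K\|\ge1/2$. Choose real vectors with $\|f\|_2=\|g\|_2=1$, $Kg=sf$ and $K^{\mathsf T}f=sg$. Both have mean zero. From $sf_i=n^{-1}\sum_jp_{ij}g_j$ we get $\|f\|_4^4\le16\,\mathbb Ep_{IJ}^4\le C$, and hence $\|f\|_1\ge c$. Therefore
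$$c^2\le\bigl(\mathbb E|f_I-g_J|\bigr)^2\le\mathbb E\rho^{-1}\cdot\mathbb E_t(f_I-g_J)^2=2(1-s)\,\mathbb E\rho^{-1}.$$
The first inequality uses the independence of $I$ and $J$ under $\mathbb P$. So $1-s$ is bounded below in terms of $b$. ∎

*Proof of Lemma 5.4.* Let $F_1$ and $F_2$ be the vectors of values of $\mathbb E_t(F\mid I)-\mathbb E_tF$ and $\mathbb E_t(F\mid J)-\mathbb E_tF$. The conditions defining $\Pi F$ are
$$f+Kg=F_1,\qquad K^{\mathsf T}f+g=F_2.$$
As $\|K\|\le\gamma$, this system has a unique solution, and the solution has mean zero. It is given by a Neumann series, whose $k$th term involves alternating products of $k$ factors $K$ and $K^{\mathsf T}$.

For $k\ge1$ such a product is a difference of two doubly stochastic matrices. Its norm is thus at most 2 on $L^\infty$ and at most $\gamma^k$ on $L^2$. By the Riesz–Thorin theorem, its norm on $L^q$ is at most $2\gamma^{2k/q}$. Summing over $k$ proves the first estimate.

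Since $|K_{ij}|\le bM/n$, the norm on $L^\infty$ is also at most $bM\gamma^{k-1}$. The second estimate follows from $\sum_{k\ge1}\min(2,bM\gamma^{k-1})\le C\ell$. ∎

## 6. Proofs of Theorems 3.1 and 3.2

Expanding the square and using (2.1) and (2.2), we find
$$\mathbb E\Delta^2=4(1-\mathbb Ea_{IJ}^2)+\frac{4n^2}{(n-1)^2}\,\mathbb Ea_{IJ}^2\ge4.$$
Also $\mathbb E\Delta^4\le256\,\mathbb EX^4\le C$. Hence there is a constant $s_0>0$ such that
$$\omega(s)\ge2s^2-Cs^4\ge s^2\qquad\text{for }|s|\le s_0. \tag{6.1}$$
This is the first assertion of Theorem 3.1.

### 6.1. Preliminary lemmas

Fix $0<t\le t_0$. Let $d\mathbb P^*=e^{tS}d\mathbb P/\mathbb Ee^{tS}$, $\ Y=(S-y)/\sigma$ and $f(\xi)=\mathbb E^*e^{\mathrm i\xi Y}$. By (4.1), for any Borel set $\mathcal B$,
$$\mathbb P(Y\in\mathcal B)=e^{-w^2/2}D(t)(1+O(\varepsilon))\,\mathbb E^*\{e^{-uY}\mathbf 1(Y\in\mathcal B)\}. \tag{6.2}$$
Put
$$\nu=\frac{D'(t)}{\sigma D(t)},\qquad \kappa=\frac{n\Lambda'''(t)}{\sigma^3},\qquad g_0(x)=\phi(x)\Bigl\{1+\nu x+\frac\kappa6(x^3-3x)\Bigr\}.$$
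The Fourier transform of $g_0$ is $f_0(\xi)=e^{-\xi^2/2}\{1+\nu\mathrm i\xi+\kappa(\mathrm i\xi)^3/6\}$. Theorem 4.1 and Cauchy's estimates give
$$\sigma\asymp\sqrt n,\qquad r^{-4}\le Cn\varepsilon,\qquad |\nu|+|\kappa|\le C\sqrt\varepsilon. \tag{6.3}$$

**Lemma 6.1.** *If (3.2) holds with $T\le n^4$, then*
$$|f(\xi)-f_0(\xi)|\le\frac{C\varepsilon|\xi|}{1+\xi^4}\qquad\text{for }|\xi|\le T\sigma.$$

*Proof.* Let $\zeta=\mathrm i\xi/\sigma$, and suppose first that $|\zeta|\le c_2r^2$ for a small constant $c_2$. The logarithm of the last factor in (4.1) is analytic and $O(\varepsilon)$. Expanding it, $\Lambda$ and $\log D$ about $t$ gives $f(\xi)=e^{-\xi^2/2+A+B}$, where
$$A=\nu\mathrm i\xi+\frac{\kappa(\mathrm i\xi)^3}6,\qquad |B|\le C\Bigl(\frac{n|\zeta|^4}{r^4}+\frac{|\zeta|^2}{r^2}+\frac{\varepsilon|\zeta|}r\Bigr).$$
By (6.3), $|B|\le C\varepsilon(|\xi|+\xi^4)$. For small $c_2$ we also have $|B|\le\xi^2/4+C$. Since $A$ is purely imaginary,
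$$|f(\xi)-f_0(\xi)|\le e^{-\xi^2/2}\bigl(|B|e^{|B|}+|A|^2/2\bigr)\le C\varepsilon|\xi|e^{-\xi^2/8}.$$

Now suppose that $c_2r^2<|\zeta|\le T$. As $r\ge c(\log n)^{-3}$, (3.2) gives $\omega(|\zeta|)\ge n^{-1/6}$ for large $n$. By (4.2) and $M\le Cn^{1/15}$, we have $|f(\xi)|\le Ce^{-cn^{1/6}}$. The same bound holds for $f_0(\xi)$. This suffices, because $1\le|\xi|\le Cn^5$ and $\varepsilon\ge1/n$. ∎

For $v>0$ define
$$\psi(v)=e^{v^2/2}(1-\Phi(v))=\int_0^\infty e^{-vx}\phi(x)\,dx,$$
$$\chi(v)=\psi(v)-\frac{\phi(0)}v=-\frac1v\int_0^\infty xe^{-vx}\phi(x)\,dx.$$
These representations show that
$$\psi(v)\asymp\frac1{1+v},\qquad |\psi'(v)|\le\frac C{(1+v)^2},\qquad v^j|\chi^{(j)}(v)|\le\frac C{v(1+v)^2}\quad(j=0,1,2). \tag{6.4}$$

**Lemma 6.2.** *Let $Q_0=\int_0^\infty e^{-ux}g_0(x)\,dx$. Then $u\asymp w\asymp t\sqrt n$, $\ Q_0\asymp(1+u)^{-1}$, and*
$$D(t)Q_0=e^{w^2/2}F_t(u)+O\Bigl(\frac\varepsilon{1+u}\Bigr).$$

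*Proof.* The first claim follows from $w^2=2n\int_0^ts\Lambda''(s)\,ds$. The second follows from $|Q_0-\psi(u)|\le C\sqrt\varepsilon/(1+u)$.

Integration by parts gives
$$Q_0=\frac{\phi(0)}u+(1-\nu u)\chi(u)-\frac\kappa6u^2\chi'(u).$$
We have $\kappa u=t\Lambda'''(t)/\Lambda''(t)=O(t)$ and $D(t)=1+O(t)$. Since $|D''|\le Cr^{-2}$ on $[0,t_0]$, we also have
$$D(t)(1-\nu u)=D(t)-tD'(t)=1+O(t^2/r^2).$$

Expanding $\Lambda(0)=0$ about $t$ yields $w^2=u^2\{1-\kappa u/3+O(t^2)\}$, and so $w-u=-\kappa u^2/6+O(ut^2)$. By (6.4) and $w\asymp u$,
$$\chi(w)=\chi(u)-\frac\kappa6u^2\chi'(u)+O\Bigl(\frac{t^2}{u(1+u)^2}\Bigr).$$
Combining these formulas, we obtain
$$D(t)Q_0=\frac{D(t)\phi(0)}u+\chi(w)+O\Bigl(\frac{t^2}{r^2u(1+u)^2}\Bigr).$$
The main term equals $e^{w^2/2}F_t(u)$, and $t^2/r^2\le C\varepsilon u^2$ by (6.3). ∎

### 6.2. Proof of Theorem 3.1

By (6.1) and $w\le C\sqrt n$, we may assume that $s_0\le T\le n$. Let $\Omega=T\sigma$ and $e_u(x)=e^{-ux}\mathbf 1(x>0)$.

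Lemma 6.1 gives $\int_{-\Omega}^\Omega|f|\le C$. Esseen's concentration inequality (Petrov, 1975, Chapter III) states that
$$\sup_x\mathbb P^*(x\le Y\le x+1/\Omega)\le\frac C\Omega\int_{-\Omega}^\Omega|f(\xi)|\,d\xi.$$
Hence $Y$ lies in an interval of length $|v|$ with probability at most $C(|v|+1/\Omega)$. As $e_u$ has total variation 2 and $g_0$ is bounded, it follows that for every real $v$,
$$\mathbb E^*|e_u(Y+v)-e_u(Y)|+\int|e_u(x+v)-e_u(x)|\,|g_0(x)|\,dx\le C(|v|+1/\Omega). \tag{6.5}$$

Let $\Theta$ have density proportional to $x^{-4}\sin^4(x/4)$. Then $\mathbb E|\Theta|<\infty$, and the characteristic function of $\Theta$ vanishes outside $[-1,1]$. Replace $e_u(x)$ by $\mathbb Ee_u(x+\Theta/\Omega)$. By (6.5), this changes $\mathbb E^*e_u(Y)$ and $Q_0$ by $O(1/\Omega)$. Fourier inversion and Lemma 6.1 now give
$$|\mathbb E^*e_u(Y)-Q_0|\le\int_{-\Omega}^\Omega\frac{|f(\xi)-f_0(\xi)|}{|u+\mathrm i\xi|}\,d\xi+\frac C\Omega\le\frac{C\varepsilon}{1+u}+\frac C{T\sqrt n}.$$
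By Lemma 6.2, $e^{w^2/2}F_t(u)\asymp(1+u)^{-1}\asymp\psi(w)$. Substituting into (6.2) and using Lemma 6.2 once more proves (3.3). ∎

### 6.3. Proof of Theorem 3.2

The variable $\Delta$ is the difference between the sums along two permutations, so $\Delta\in h\mathbb Z$ almost surely. Thus $\omega(2\pi/h)=0$, and (6.1) gives $h\le C$.

Let $\Omega=\pi\sigma/h$, so that $\Omega\ge c\sqrt n$. For integers $j$,
$$\mathbb P^*(Y=jh/\sigma)=\frac h{2\pi\sigma}\int_{-\Omega}^\Omega e^{-\mathrm i\xi jh/\sigma}f(\xi)\,d\xi.$$
For $j=0$, Lemma 6.1 shows that this equals $h\sigma^{-1}\{\phi(0)+O(\varepsilon)\}$. With (6.2), this proves the first formula in (3.4).

Multiplying by $e^{-tjh}$ and summing over $j\ge0$ gives
$$\mathbb E^*\{e^{-uY}\mathbf 1(Y\ge0)\}=\frac1{2\pi}\int_{-\Omega}^\Omega f(\xi)\Bigl\{\frac1{u+\mathrm i\xi}+\frac{G(t+\mathrm i\xi/\sigma)}\sigma\Bigr\}\,d\xi,$$
where $G(z)=h/(1-e^{-hz})-1/z$. By Lemma 6.1, the first term contributes $Q_0+O(\varepsilon/(1+u))$.

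Since $h\le C$, the functions $G,G',G''$ are bounded by $C$ for $0\le\operatorname{Re}z\le t_0$ and $|\operatorname{Im}z|\le\pi/h$. In the second term, replace $f$ by $f_0$ and expand $G$ about $t$ to first order. As $|\int\xi f_0(\xi)\,d\xi|\le C\sqrt\varepsilon$ and $\sigma^{-2}\le C\varepsilon$, this term contributes $\sigma^{-1}\{G(t)\phi(0)+O(\varepsilon)\}$.

Finally, $1/u+G(t)/\sigma=1/\tilde u$, $\ G(t)\ge0$ and $\sigma^{-1}\le C/(1+u)$. The second formula in (3.4) now follows from (6.2) and Lemma 6.2. ∎

### 6.4. Proof of Corollary 3.3

(i) The entries are bounded by 3 and satisfy (2.1) and (2.2). Let $\langle x\rangle$ be the distance from $x$ to $2\pi\mathbb Z$. Let $N$ and $N'$ be independent, each a difference of two independent uniform elements of $[n]$. Then
$$\mathbb E(1-\cos xN)=1-\frac{\sin^2(nx/2)}{n^2\sin^2(x/2)}\ge c\min(1,n^2\langle x\rangle^2).$$
For an integer $1\le k\le n$ we have $\langle kx\rangle\le n\langle x\rangle$. Applying the last display twice gives
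$$\begin{aligned}\omega(s)&\ge\mathbb E(1-\cos shNN')\ge c\,\mathbb E\min(1,n^2\langle shN\rangle^2)\\&\ge c\,\mathbb E(1-\cos kshN)\ge c\min(1,n^2\langle ksh\rangle^2).\end{aligned}$$
For $0\le sh\le\pi$, take $k=1$ if $sh\ge1/n$ and $k=n$ otherwise. This gives $\omega(s)\ge c\min(1,s^2)$. Together with (6.1), it proves (3.2) with $T=\pi/h$ for large $n$.

To check the range, split $[n]$ into $k$ intervals of nearly equal length. With probability at least $k^{-n}$ the permutation preserves every interval. In that case
$$\frac Sn=1-\frac{6\sum_i(i-\pi(i))^2}{n(n^2-1)}\ge1-\frac8{k^2}.$$
Choose $k$ with $8/k^2\le\eta/2$. Then apply (3.5), with $\eta/2$ in place of $\eta$, and Theorem 3.2.

(ii) Almost surely $s_Us_V$ has a positive limit, so the entries are eventually bounded by a constant. We have $\omega(s)=\hat\omega(s/(s_Us_V))$, where $\hat\omega(s)$ is the average of $1-\cos\{s(U_i-U_{i'})(V_j-V_{j'})\}$ over $i\ne i'$ and $j\ne j'$. Uniformly in $s$,
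$$\mathbb E\hat\omega(s)=1-\mathbb E\cos\{s(U_1-U_2)(V_3-V_4)\}+O(1/n).$$
The product has a density, so the main term is bounded away from zero on every half-line $s\ge c>0$.

The function $\hat\omega$ is Lipschitz with a bounded constant, and changing one observation changes it by $O(1/n)$. Apply the bounded differences inequality on a grid of $O(n)$ points, and then the Borel–Cantelli lemma. Almost surely, $\hat\omega$ is eventually bounded away from zero on $[c,Cn]$. With (6.1), this gives (3.2) with $T=n$. ∎

## 7. Proofs of Theorems 2.1 and 2.2

### 7.1. Proof of Theorem 2.1

Take $\tau=\theta/30$ and $t_0=\tau/2$. By Theorem 4.1(iii), for $0<x\le c\sqrt n$ there is a unique $t\in(0,t_0]$ with $\Lambda'(t)=x/\sqrt n$. For this $t$,
$$\frac{w^2}2=\frac{x^2}2-\frac{x^3}{\sqrt n}\lambda_n\Bigl(\frac x{\sqrt n}\Bigr).$$
Each of $x,u,w$ is comparable to $t\sqrt n$ and equals $t\sqrt n\,(1+O(t))$. Also $D(t)=1+O(t)$. Using (6.4), we get
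$$\Bigl|\frac{D(t)}u-\frac1w\Bigr|\le\frac C{\sqrt n},\qquad |\psi(w)-\psi(x)|\le\frac{Cx^2}{\sqrt n\,(1+x)^2}\le\frac C{\sqrt n}.$$
Theorem 3.1 with $T=c$ therefore gives
$$e^{w^2/2}\,\mathbb P(S>x\sqrt n)=\psi(x)+O(n^{-1/2}).$$
Dividing by $\psi(x)\asymp(1+x)^{-1}$ proves (2.6). The case $x=0$ follows by right continuity.

The function $(\Lambda^*)'$ is the inverse of $\Lambda'$, so each of its derivatives is bounded on $[0,c]$. Taylor's formula gives $\lambda_n(s)=-\frac12\int_0^1(1-v)^2(\Lambda^*)'''(vs)\,dv$, and the bounds on $\lambda_n^{(k)}$ follow. By (5.5), $\Lambda'''(0)=\Gamma_3$ and $\Lambda^{(4)}(0)=\Gamma_4$. Inverting $\Lambda'$ to third order gives the stated values of $\lambda_n(0)$ and $\lambda_n'(0)$. ∎

### 7.2. Proof of Theorem 2.2

The variance formula
$$1=\operatorname{Var}S=\frac1{n-1}\sum_{i,j}a_{ij}^2+\frac1n\sum_{i,j}\operatorname{Var}X_{ij}$$
(Chen and Fang, 2015) shows that $\delta_*\ge\delta/2$. In particular, $\delta_*/\delta^3\ge1/2$.

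Apply Theorem 4.1(i) at $t=0$ to the array $X_{ij}/\delta$, with $\tau=1$, $t_0=1/2$ and $b=3^{30}$. Here $M\le3$. For $n\ge C$, the function $\mathbb Ee^{zS/\delta}$ therefore has no zeros in a disc $|z|\le c$, where $c\le1/4$ is absolute. On this disc, by (4.1) and (5.2),
$$\log\bigl|\mathbb Ee^{zS/\delta}\bigr|\le n\log\mathbb Ee^{(\operatorname{Re}z)X/\delta}+C\le\frac n{\delta^2}\mathbb E\bigl\{X^2e^{|X|/(4\delta)}\bigr\}+C\le\frac{C\delta_*}{\delta^3}.$$
For $n<C$ both conclusions hold after decreasing $c$, because $|\mathbb Ee^{zS/\delta}-1|\le3^{n|z|}-1$.

The Borel–Carathéodory inequality for the Taylor coefficients of $\log\mathbb Ee^{zS/\delta}$ now gives
$$|\operatorname{cum}_k(S)|\le k!\,C^k\delta^{k-3}\delta_*\le k!\,(C'\delta_*)^{k-2},\qquad k\ge3.$$
By the theorem of Rudzkis, Saulis and Statulevičius, a standardized random variable with $|\operatorname{cum}_k|\le k!\,d^{k-2}$ for all $k\ge3$ satisfies (2.7) with $d$ in place of $\delta_*$ and with absolute constants. See Saulis and Statulevičius (1991, Lemma 2.3) or Döring, Jansen and Schubert (2022). ∎

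## Appendix A. Proof of Lemma 5.1

The expansion in Step 2 is that of McCullagh (2014); see also Li (2026). Step 1 follows the use of complex Gaussian variables and centered symmetric polynomials in Han and Niles-Weed (2024). Related arguments appear in Roos (2015) and Divoux and Wang (2026). In this appendix, constants depend only on $\gamma$ and $L$.

Expanding the products in the permanent gives
$$\frac{\operatorname{per}(1+nK_{ij})}{n!}=\sum_{m=0}^n b_mq_m,\qquad b_m=\frac{n^m(n-m)!}{n!}, \tag{A.1}$$
where $q_m$ is the sum of the permanents of all $m\times m$ submatrices of $K$, and $q_0=1$. Let $\vartheta=\gamma^{-1/2}$ and $m_0=\lceil C_0\sqrt n\rceil$, with $C_0$ fixed in Step 1. Since $R^{12}\le cn$, we may assume that $m_0\le n/2$.

*Step 1. Large $m$.* Write the singular value decomposition as $K=\sum_ks_kx_ky_k^{\mathsf T}$, with $s_k>0$ and orthonormal systems $(x_k)$ and $(y_k)$. The coordinates of each $x_k$ and each $y_k$ sum to zero. Let $Z_k$ be independent standard complex Gaussian variables, and put
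$$\xi=\sum_k\sqrt{s_k}\,Z_kx_k,\qquad \xi'=\sum_k\sqrt{s_k}\,\overline{Z_k}\,y_k,\qquad Q=\sum_ks_k|Z_k|^2=|\xi|^2=|\xi'|^2.$$
By Wick's formula, $q_m=\mathbb E\{e_m(\xi)e_m(\xi')\}$, where $e_m$ is the $m$th elementary symmetric polynomial.

Since $\sum_i\xi_i=0$, the arithmetic–geometric mean inequality gives
$$\prod_i|1+\zeta\xi_i|^2\le(1+|\zeta|^2Q/n)^n.$$
Cauchy's estimate then yields
$$|e_m(\xi)|^2\le\Bigl(\frac Qn\Bigr)^m\inf_{x>0}\frac{(1+x)^n}{x^m}\le(n+1)\binom nm\Bigl(\frac Qn\Bigr)^m.$$
The last step holds because $m$ is a mode of the binomial law with parameters $n$ and $m/n$. The same bound holds for $\xi'$. Since $\vartheta s_k\le\sqrt\gamma$ and $\sum_ks_k\le L\sqrt n$,
$$b_m|q_m|\le(n+1)\frac{\mathbb EQ^m}{m!}\le\frac{n+1}{\vartheta^m}\,\mathbb Ee^{\vartheta Q}=\frac{n+1}{\vartheta^m}\prod_k\frac1{1-\vartheta s_k}\le\frac{n+1}{\vartheta^m}e^{C\sqrt n}.$$
For large enough $C_0$, the terms with $m>m_0$ contribute $O(1/n)$ to (A.1).

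*Step 2. A graph expansion.* The indicator that $i_1,\dots,i_m$ are distinct equals $\sum_\sigma\operatorname{sgn}(\sigma)\mathbf 1(\mathbf i\circ\sigma=\mathbf i)$, where $\sigma$ runs over the permutations of $[m]$. Hence
$$q_m=\frac1{m!}\sum_{\sigma,\sigma'}W(\sigma,\sigma'),\qquad W(\sigma,\sigma')=\operatorname{sgn}(\sigma\sigma')\sum_{\mathbf i\circ\sigma=\mathbf i}\ \sum_{\mathbf j\circ\sigma'=\mathbf j}\ \prod_{a=1}^mK_{i_aj_a}.$$
Associate with $(\sigma,\sigma')$ a bipartite multigraph with edge set $[m]$. Its left vertices are the cycles of $\sigma$, its right vertices are the cycles of $\sigma'$, and edge $a$ joins the two cycles containing $a$. The weight $W$ is multiplicative over components. It vanishes if some vertex has degree one, because $K$ has zero row and column sums.

A component in which all degrees are two is a circuit, of length $2k$ say. It has weight $\operatorname{tr}\{(K^{\mathsf T}K)^k\}$, and there are $(2k-1)!$ such components on a given set of $2k$ labels. By the exponential formula,
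$$q_m=\sum_{l=0}^md_{m-l}\,g_l,\qquad\text{where}\quad\sum_{m\ge0}d_mz^m=\exp\sum_{k\ge1}\frac{z^{2k}\operatorname{tr}\{(K^{\mathsf T}K)^k\}}{2k}. \tag{A.2}$$
Here $g_0=1$. For $l\ge1$, $l!\,g_l$ is the total weight of the pairs on $[l]$ whose graph has minimum degree at least two and contains a vertex of degree at least three in every component. We call these *branch vertices*. The bound on the traces gives $\sum_m\vartheta^m|d_m|\le C$.

*Step 3. Graphs with branch vertices.* Consider a graph counted by $g_l$, with $v\ge1$ branch vertices. Its edges split into $k$ paths, possibly closed, whose ends are branch vertices and whose inner vertices have degree two. Counting ends gives $3v\le2k$.

Sum over the indices at the inner vertices of a path of length $l'$. The result is an entry of an alternating product of $l'$ factors $K$ and $K^{\mathsf T}$. This entry has modulus at most $R^2\gamma^{l'-2}/n$. For $l'\ge2$ this holds because rows and columns of $K$ have Euclidean norm at most $R/\sqrt n$, and for $l'=1$ it is immediate. So, if the paths have lengths $l_1,\dots,l_k$,
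$$|W|\le n^v\prod_{a=1}^k\frac{R^2\gamma^{l_a-2}}n.$$

The paths can be numbered and oriented in $2^kk!$ ways. A pair $(\sigma,\sigma')$, together with such a choice, is determined by the lengths $l_1,\dots,l_k$ and the following data:

- the list of edge labels along the paths, with at most $l!$ choices;
- the permutation of the $2k$ path ends induced by $\sigma$ and $\sigma'$, which has $v$ cycles;
- the side of each branch vertex, with at most $2^v$ choices.

The number of permutations of $2k$ objects with $v$ cycles is
$$\frac{(2k)!}{v!}\sum_{n_1+\dots+n_v=2k}\frac1{n_1\cdots n_v}\le\frac{(2k)!\,4^k}{v!},$$
where the $n_a$ are positive integers. Moreover, $(2k)!/(k!\,v!)\le4^kk^{k-v}$ and $\sum_{l'\ge1}\vartheta^{l'}\gamma^{l'-2}\le C$. It follows that
$$\sum_{l=1}^{m_0}\vartheta^l|g_l|\le\sum_{k\le m_0}\ \sum_{1\le v\le2k/3}(CR^2)^k\Bigl(\frac kn\Bigr)^{k-v}\le\sum_{j=1}^{m_0}3j\Bigl(\frac{C'R^6j}n\Bigr)^j.$$
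In the last step we put $j=k-v$ and used $k\le3j$. If $R^{12}\le cn$ with $c$ small, then $C'R^6m_0/n\le1/2$, and the last sum is $O(R^6/n)$.

By (A.2), we now have $\sum_{m\le m_0}|q_m-d_m|\le CR^6/n$. For $m\le m_0$ we also have $1\le b_m\le e^{m^2/n}\le1+Cm^2/n\le C$. Therefore
$$\sum_{m\le m_0}b_mq_m=\sum_{m\ge0}d_m+O(R^6/n).$$
Together with Step 1, this proves the lemma. ∎

## Appendix B. Proof of Lemma 5.2

Brégman (1973) proved that a 0–1 matrix with row sums $k_i\ge1$ has permanent at most $\prod_i(k_i!)^{1/k_i}$. We pass to fractional entries by the usual convexity argument; see Barvinok (2016).

Let $N=n-m$, let $r_i$ be the row sums of $P'$, and put $k_i=\lceil nr_i/R\rceil$, so that $1\le k_i\le N$. Row $i$ of $nP'/R$ is dominated by a convex combination of 0–1 vectors with exactly $k_i$ ones. The permanent is monotone and linear in each row, so
$$\operatorname{per}P'\le\prod_i\frac Rn(k_i!)^{1/k_i}.$$
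From $k!\le ek(k/e)^k$ we get $(k!)^{1/k}\le(k+2+2\log k)/e$. Using $x\le e^{x-1}$, we obtain
$$\operatorname{per}P'\le\prod_i\frac1e\Bigl(r_i+\frac{R(3+2\log n)}n\Bigr)\le\exp\Bigl(-2N+\sum_ir_i+CR\log n\Bigr).$$
The deleted rows have total mass $m$, as do the deleted columns, and their intersection has mass at most $m^2R/n\le4R$. Hence $\sum_ir_i\le n-2m+4R$, and the lemma follows. ∎
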